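# Li's properness estimate by differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Chi Li's properness estimate for the normalized volume of a klt singularity. A partial derivative lowers a valuation by at most a constant times its log discrepancy. It follows that the monomials in an explicit simplex are linearly independent modulo a valuation ideal, and counting them gives the estimate. The proof uses only the definitions and the existence of log resolutions. It uses no form of Izumi's theorem.

## 1. Introduction

Let $(X,o)$ be a complex $\mathbb Q$-Gorenstein klt singularity of dimension $n\ge1$, with local ring $(R,\mathfrak m)$. For a real valuation $v$ centered at $o$, let $A(v)$ be its log discrepancy, and put

$$\mathfrak a_r=\{f\in R: v(f)\ge r\},\qquad \operatorname{vol}(v)=\limsup_{r\to\infty}\frac{\dim_{\mathbb C}R/\mathfrak a_r}{r^n/n!}.$$

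The main theorem of [Li] is the following. It is a key input in Blum's proof that the normalized volume $A(v)^n\operatorname{vol}(v)$ has a minimizer [Bl].

**Theorem** ([Li, Theorem 1.1]). *There is a constant $K=K(X,o)>0$ such that every real valuation $v$ centered at $o$ with $A(v)<\infty$ satisfies*

$$A(v)^n\operatorname{vol}(v)\ \ge\ K\,\frac{A(v)}{v(\mathfrak m)}.$$

### Previous proofs

Write $\operatorname{ord}_o(f)=\sup\{k:f\in\mathfrak m^k\}$. Li's proof has four ingredients.

1. The Skoda–Izumi inequality $v\le A_Y(v)\operatorname{ord}_\xi$ on a resolution $Y$, where $\xi$ is the center of $v$ on $Y$ (see [JM]).
2. Izumi's theorem for the singular local ring $R$ [Iz].
3. A version of Izumi's theorem that is uniform over the fiber of $Y\to X$ above $o$ [Li, Theorem 3.2]. Li proves it by tracking constants through arguments of Izumi and Tougeron. His Appendix II gives a second proof by intersection theory, suggested by a referee and based on [BFJ].
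4. A lower bound for $\operatorname{vol}(v)$ in terms of $v(\mathfrak m)$ and $\sup v/\operatorname{ord}_o$ [Li, Theorem 1.3].

The first three give $v\le c_1A(v)\operatorname{ord}_o$ [Li, Theorem 1.2]. The fourth then gives the Theorem.

This is the simplest proof I know of in the literature. The survey [LLX, §2.2] follows it, and Blum–Liu [BL] and Han–Liu–Qi [HLQ, Lemma 2.14] extend Li's estimates to families and to real boundaries. Zhuang proved a uniform Izumi-type inequality by another method [Zh1, Lemma 3.4], but it relies on the positivity of the local volume. A proof of that positivity through Kollár components, whose existence uses the minimal model program, is sketched in [Zh2, §3].

### What is new

The proof in §3 uses none of the ingredients 1–4. Izumi's theorem controls $v$ on all of $R$. To bound $\dim R/\mathfrak a_r$ from below, it suffices to control $v$ on a polynomial subring, and a polynomial can be differentiated until it becomes a unit.

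The proof also gives an explicit $K$ that is independent of the point $o\in X$, and a colength bound valid for every $r>0$. It applies equally to klt pairs (§4).

Section 5 is not needed for the Theorem. It gives short proofs of Li's two auxiliary results, [Li, Theorems 1.2 and 1.3], the second with the optimal constant.

### Sources of the ideas

Counting independent elements while treating separately one function of value $v(\mathfrak m)$ is Li's idea. Repeated differentiation, with a loss controlled by a Jacobian, is Tougeron's argument for orders of vanishing at smooth points, reproduced in the proof of [Li, Theorem 3.2]. Here it is applied directly to $v$. The link between logarithmic forms and log discrepancies is standard; see [Te] for a systematic treatment. Maps to affine space are used for related bounds in [dFM] (Mather discrepancies) and [AA] ($F$-signature).

## 2. Definitions

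After shrinking $X$ around $o$, we assume that $X$ is affine, normal, $\mathbb Q$-Gorenstein and klt. Valuations are real valuations of $\mathbb C(X)$, trivial on $\mathbb C$, with a center on $X$. We set $v(0)=+\infty$. For a Cartier divisor $G$, the number $v(G)$ is the value of a local equation of $G$ at the center of $v$. This extends linearly to $\mathbb Q$-Cartier divisors.

Let $\eta$ be a nonzero rational $n$-form. Its divisor $\Gamma$ on $X$ is a canonical divisor, so it is $\mathbb Q$-Cartier. The log discrepancy of a prime divisor $E$ on a resolution $\mu:Y\to X$ is

$$A(E)=1+\operatorname{ord}_E(\eta)-\operatorname{ord}_E(\mu^*\Gamma).\tag{1}$$

It does not depend on $\eta$. The klt condition says that $A(E)>0$ for all $E$.

A *log smooth model* $(Y,D=\sum D_j)$ consists of a resolution $\mu:Y\to X$ and a reduced simple normal crossing divisor $D$ containing the exceptional locus. The log discrepancy is extended from the valuations $\operatorname{ord}_E$ to all valuations by

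$$A(v)=\sup_{(Y,D)}\ \sum_j v(D_j)\,A(D_j).\tag{2}$$

This is the definition of [JM, BdFFU] used in [Li, §2.1]: the sum is the log discrepancy of the retraction $r_{Y,D}(v)$.

## 3. The proof

**Lemma 1.** *Let $G$ be a $\mathbb Q$-Cartier divisor on $X$.*

*(a) There is $c\ge0$ such that $v(G)\le cA(v)$ for all $v$ with $A(v)<\infty$.*

*(b) One may take any $c\ge0$ for which this inequality holds for all $v=\operatorname{ord}_E$.*

*Proof.* Choose a log smooth model on which $\mu^*G=\sum g_jD_j$. Suppose $c\ge0$ satisfies $g_j\le cA(D_j)$ for all $j$. Since $v(D_j)\ge0$, formula (2) gives

$$v(G)=\sum g_j\,v(D_j)\le c\sum A(D_j)\,v(D_j)\le cA(v).$$

This proves (b). Such a $c$ exists because the finitely many numbers $A(D_j)$ are positive, which proves (a). ∎

Let $x_1,\dots,x_n\in\mathcal O(X)$ be algebraically independent. Then $dx_1,\dots,dx_n$ is a basis of $\Omega_{\mathbb C(X)/\mathbb C}$. Define derivations $\partial_i$ of $\mathbb C(X)$ by $df=\sum_i\partial_if\,dx_i$. On $\mathbb C[x_1,\dots,x_n]$ they are the usual partial derivatives.

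**Lemma 2.** *There is $C\ge1$, depending only on $X$ and $x_1,\dots,x_n$, such that*

$$v(\partial_if)\ \ge\ v(f)-C\,A(v)$$

*for all $i$, all $f\in\mathbb C(X)$ and all $v$ with $A(v)<\infty$.*

*Proof.* Let $\Gamma$ be the divisor of $\eta=dx_1\wedge\dots\wedge dx_n$ on $X$. Take $c$ for $\Gamma$ from Lemma 1(a), and put $C=1+c$. We may assume $\partial_if\ne0$. We have

$$\frac{\partial_if}{f}\,\eta=dx_1\wedge\dots\wedge dx_{i-1}\wedge\frac{df}{f}\wedge dx_{i+1}\wedge\dots\wedge dx_n .$$

Let $E$ be a prime divisor on a resolution. At its generic point write $f=uy^k$, with $u$ a unit and $y$ an equation of $E$. Then $df/f=du/u+k\,dy/y$, and the $dx_j$ are regular. So the displayed form has at most a simple pole along $E$. By (1),

$$\operatorname{ord}_E(f/\partial_if)\le1+\operatorname{ord}_E(\eta)=A(E)+\operatorname{ord}_E(\mu^*\Gamma)\le C\,A(E).$$

Now apply Lemma 1(b) to $G=\operatorname{div}(f/\partial_if)$. ∎

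**Proof of the Theorem.** Choose nonzero generators $z_1,\dots,z_N$ of the $\mathbb C$-algebra $\mathcal O(X)$ that vanish at $o$. They generate $\mathfrak m$. Each $z_j$ is nonconstant, so it belongs to a transcendence basis of $\mathbb C(X)$ contained in $\{z_1,\dots,z_N\}$. Fix one $C$ for which Lemma 2 holds for all of these finitely many bases.

Given $v$, choose such a basis $x_1,\dots,x_n$ with $v(x_1)=v(\mathfrak m)$. Put

$$t=v(\mathfrak m),\qquad B=C\,A(v),\qquad L(\alpha)=t\alpha_1+B(\alpha_2+\dots+\alpha_n).$$

Lemma 2 applied to $\partial_1x_1=1$ gives $B\ge t>0$. Fix $r>0$.

*Claim: the monomials $x^\alpha$ with $L(\alpha)<r$ are linearly independent in $R/\mathfrak a_r$.*

Let $P$ be a nontrivial linear combination of them. Among the monomials occurring in $P$, choose $x^\alpha$ with $\alpha_1$ minimal. Then $P=x_1^{\alpha_1}Q$, where $Q$ is a polynomial in which $x_2^{\alpha_2}\cdots x_n^{\alpha_n}$ occurs. The polynomial $\partial_2^{\alpha_2}\cdots\partial_n^{\alpha_n}Q$ therefore has nonzero constant term, so it is a unit of $R$. Applying Lemma 2 once for each derivative gives

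$$0=v(\partial_2^{\alpha_2}\cdots\partial_n^{\alpha_n}Q)\ \ge\ v(Q)-B(\alpha_2+\dots+\alpha_n).$$

Hence $v(P)=t\alpha_1+v(Q)\le L(\alpha)<r$, so $P\notin\mathfrak a_r$. This proves the claim.

The unit cubes $\alpha+[0,1)^n$ with $\alpha\in\mathbb Z_{\ge0}^n$ and $L(\alpha)<r$ cover the simplex $\{y\in\mathbb R^n_{\ge0}:L(y)<r\}$. Their number is at least its volume, so

$$\dim_{\mathbb C}R/\mathfrak a_r\ \ge\ \frac{r^n}{n!\;t\,B^{n-1}}.\tag{3}$$

Thus $\operatorname{vol}(v)\ge 1/(tB^{n-1})$. Multiplying by $A(v)^n$ gives the Theorem with $K=C^{1-n}$. ∎

## 4. What the same proof gives

**Positivity of the local volume.** Since $t\le B$, inequality (3) gives $A(v)^n\operatorname{vol}(v)\ge C^{-n}$.

**An explicit constant.** The divisor $\Gamma$ in Lemma 2 is the Jacobian divisor of the coordinate projection $(x_1,\dots,x_n):X\to\mathbb A^n$, and it is effective. By Lemma 1(b), one can take $c=1/\operatorname{lct}(X;\Gamma)$, with $c=0$ if $\Gamma=0$. Let $\lambda\in(0,\infty]$ be the least of these log canonical thresholds over the dominant coordinate projections of $X\subset\mathbb A^N$. Then the Theorem holds with

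$$K=(1+\lambda^{-1})^{1-n}.$$

**Independence of the point.** Replacing $z_j$ by $z_j-z_j(o')$ changes none of the forms $\eta$. So the same $K$ works at every closed point $o'\in X$.

**Pairs.** Let $(X,\Delta)$ be a klt pair with $K_X+\Delta$ an $\mathbb R$-Cartier divisor. Replace $\Gamma$ by $\Gamma+\Delta$ in (1) and in Lemma 2. Use models with $D\supset\mu^{-1}(\operatorname{Supp}\Delta)$, and allow $G$ to be $\mathbb R$-Cartier in Lemma 1. The proof is otherwise unchanged and gives the Theorem for $A=A_{X,\Delta}$.

## 5. Li's two auxiliary estimates

These estimates are no longer needed for the Theorem, but they have other uses.

The first is [Li, Theorem 1.3], with Li's constant $2^{-n}e(\mathfrak m)$ improved to the Hilbert–Samuel multiplicity $e(\mathfrak m)$. Li's statement is trivial when the supremum $s$ below is infinite.

**Proposition 3.** *Let $v$ be centered at $o$, and suppose that $s=\sup_{0\ne f\in\mathfrak m}v(f)/\operatorname{ord}_o(f)$ is finite. Then*

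$$\operatorname{vol}(v)\ge\frac{e(\mathfrak m)}{s^{n-1}\,v(\mathfrak m)}.$$

*Proof.* Choose $g\in\mathfrak m$ with $v(g)=t=v(\mathfrak m)$, and put $\ell(r)=\dim R/\mathfrak a_r$. Since $v$ is a valuation, the sequence

$$0\to R/\mathfrak a_{r-t}\xrightarrow{\ g\ }R/\mathfrak a_r\to R/(\mathfrak a_r+gR)\to0$$

is exact. For $r>0$ we have $\mathfrak a_r\subset\mathfrak m^k$ with $k=\lceil r/s\rceil$. Also, $R/(\mathfrak m^k+gR)$ is the cokernel of $g:R/\mathfrak m^{k-1}\to R/\mathfrak m^k$. Therefore

$$\ell(r)-\ell(r-t)\ \ge\ \dim R/(\mathfrak m^k+gR)\ \ge\ \dim\mathfrak m^{k-1}/\mathfrak m^k=\frac{e(\mathfrak m)\,(r/s)^{n-1}}{(n-1)!}+o(r^{n-1}).$$

Summing over $r=t,2t,\dots,Mt$ gives

$$\ell(Mt)\ge e(\mathfrak m)\,(t/s)^{n-1}M^n/n!+o(M^n).$$

Divide by $(Mt)^n/n!$ and let $M\to\infty$. ∎

Equality holds for $v=\operatorname{ord}_o$ whenever this is a valuation, so the constant cannot be improved in general.

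The second estimate is [Li, Theorem 1.2]. It contains the classical Izumi theorem for $(X,o)$ as a special case. Like Li, we quote that theorem to prove it, and this is its only use in the paper.

> **Izumi's theorem** ([Iz], [Re]; see the introduction of [BFJ]). For each divisorial valuation $w$ centered at a closed point $o$ of a normal variety, there is a constant $b_w$ such that $w\le b_w\operatorname{ord}_o$ on the local ring at $o$.

Lemma 2 and a norm replace ingredients 1 and 3 of the introduction.

**Proposition 4.** *There is $c_1>0$ such that, for all $v$ centered at $o$ with $A(v)<\infty$ and all nonzero $f\in R$,*

$$v(\mathfrak m)\operatorname{ord}_o(f)\le v(f)\le c_1A(v)\operatorname{ord}_o(f).$$

*Consequently $A(v)^n\operatorname{vol}(v)\ge e(\mathfrak m)/c_1^n$.*

*Proof.* The first inequality is immediate. For the second, choose a Noether normalization $\pi=(x_1,\dots,x_n):X\to\mathbb A^n$ with $\pi(o)=0$, and take $C$ from Lemma 2. A nonzero polynomial $P$ has a derivative of order $\operatorname{ord}_0(P)$ that is a unit at $0$. Hence

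$$v(P)\le C\,A(v)\operatorname{ord}_0(P).\tag{4}$$

After multiplying $f$ by a unit of $R$, we may assume $f\in\mathcal O(X)$. We may also assume that $f$ is nonzero at every point of $\pi^{-1}(0)\setminus\{o\}$. Indeed, take $h\in\mathcal O(X)$ equal to $0$ at $o$ and to $1$ at those points. Replace $f$ by $f+ah^M$, with $a\in\mathbb C$ general and $M$ so large that neither $v(f)$ nor $\operatorname{ord}_o(f)$ changes.

Let $P\ne0$ be the norm of $f$ from $\mathbb C(X)$ to $\mathbb C(x_1,\dots,x_n)$. The characteristic polynomial of $f$ has coefficients in $\mathbb C[x_1,\dots,x_n]$ and constant term $\pm P$. So $P$ is a polynomial lying in $f\mathcal O(X)$, and $v(f)\le v(P)$.

The formula for the valuation of a norm gives

$$\operatorname{ord}_0(P)=\sum_w d_w\,w(f).$$

Here $w$ runs over the finitely many extensions of $\operatorname{ord}_0$ to $\mathbb C(X)$, and $d_w$ is the local degree. These $w$ are divisorial, with centers in $\pi^{-1}(0)$. Those not centered at $o$ have $w(f)=0$. By (4) and Izumi's theorem, the second inequality holds with $c_1=C\sum d_wb_w$, the sum being over the $w$ centered at $o$.

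The last assertion follows from $\mathfrak a_r\subset\mathfrak m^{\lceil r/(c_1A(v))\rceil}$. ∎
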